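\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\Rea}{Re}
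\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{\sc Uniqueness of limits for Teichm\"uller harmonic map flow from cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Teichm\"uller harmonic map flow from cylinders for two disjoint analytic boundary curves in $\R^n$. We prove that every solution whose three-point-condition does not degenerate has finite length and converges as $t\to\infty$ to a minimal cylinder or to two minimal discs. No subsequence and no reparametrisation is needed, the domain may collapse, and the limit may have boundary branch points. We also prove that the three-point-condition can degenerate only if one of the curves meets a minimal disc spanning the other. For all other pairs of curves, boundary bubbles never form and the flow converges for all initial data.
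\end{abstract}

\section{Introduction}

Teichm\"uller harmonic map flow is a gradient flow of the Dirichlet energy
$$E(u,g)=\frac12\int\abs{du}_g^2\,dv_g$$
in which a map and the metric on its domain evolve together. It was introduced for closed surfaces by Rupflin and Topping \cite{RT}. Rupflin \cite{R} adapted it to maps from the cylinder $C_0=[-1,1]\times S^1$ that span two disjoint Jordan curves $\Gamma_\pm\subset\R^n$. Here the boundary values are monotone and obey a three-point-condition, so the map solves a variational inequality, as in the flows of discs of Chang and Liu \cite{CL} and of Duzaar and Scheven \cite{DS}.

It is proven in \cite{R} that solutions exist for all times. Moreover, if the three-point-condition does not degenerate, then along \emph{some sequence} $t_i\to\infty$, and \emph{after pull-back} by diffeomorphisms, a solution converges to a minimal cylinder or to two minimal discs. Rupflin and Schrecker \cite{RS} showed that in the remaining case a harmonic bubble forms at the boundary. They proved that this bubble is minimal if the motion of the metric is suitably slowed down and the curves satisfy the \emph{separation condition}
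\begin{equation}\label{sep}
\Gamma_\pm\text{ is disjoint from every minimal disc that spans }\Gamma_\mp .
\end{equation}
Their result also concerns a sequence of times.

These theorems leave open whether the flow itself converges. For closed domains, Kohout, Rupflin and Topping \cite{KRT} showed that it need not do so for smooth targets, and that it does for analytic targets if there is neither bubbling nor degeneration of the metric.

Here we consider analytic curves $\Gamma_\pm$. We prove that the flow has finite length and a unique limit in all cases covered by \cite{R}, including that of a collapsing domain. We furthermore prove that \eqref{sep} rules out a degeneration of the three-point-condition altogether. Under \eqref{sep} the original flow therefore converges for arbitrary initial data. If \eqref{sep} fails and a bubble does form, we show that this happens at only one of the two boundary curves, but we do not prove uniqueness of the limit in that case.

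As in the work of Simon \cite{Simon}, convergence follows from a \L ojasiewicz inequality. There are three obstacles to the usual proof of such an inequality.
\begin{itemize}
\item The velocity of the flow controls only those variations that preserve monotonicity. This constraint can be active at the prescribed points and near boundary branch points, and then the problem is not analytic. Constrained \L ojasiewicz inequalities were obtained for obstacle problems by Colombo, Spolaor and Velichkov \cite{CSV}. Our method is different: we bound the force exerted by the constraint in terms of the Hopf-differential, and then find a direction of descent along which this force does almost no work.
\item On a long cylinder $[-Y,Y]\times S^1$ the energy depends on both $1/Y$ and $e^{-2Y}$. An inequality with a power is false in general, and we prove one with a logarithmic gain.
\item To exclude bubbles we need an inequality that is uniform as the three-point-condition degenerates. We obtain it from an inequality for discs with a conformally invariant notion of slope, similar to the one in Struwe's theory \cite{Struwe}.
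\end{itemize}

The paper is organised as follows. Section \ref{sect:def} recalls the flow and states the results. Section \ref{sect:apriori} contains a priori estimates. The \L ojasiewicz inequalities are proven in sections \ref{sect:loj} and \ref{sect:deg} and are applied to the flow in section \ref{sect:asympt}.

\section{The flow and its limits}\label{sect:def}

\subsection{Admissible maps and metrics}

Throughout the paper, $\Gamma_\pm\subset\R^n$ are disjoint closed Jordan curves with regular real analytic parametrisations $\alpha_\pm:S^1\to\Gamma_\pm$. Let $\cK$ be the set of weakly monotone maps $\vph:S^1\to S^1$ of degree one and class $H^{1/2}$ that fix the points $\theta_k=2\pi k/3$, $k=0,1,2$. Such maps are continuous, and we identify them with their lifts. The space $H^1_{\Gamma,*}(C_0)$ consists of the $H^1$ maps whose traces on $\{\pm1\}\times S^1$ are $\alpha_\pm\circ\vph_\pm$ with $\vph_\pm\in\cK$. We set $C_+=(0,1]\times S^1$ and $C_-=[-1,0)\times S^1$, and write $D$ for the unit disc.

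The metric varies in the seven-dimensional family
$$\Mt=\{h_{b,\vartheta}^*G_\ell:\ \ell>0,\ b=(b^+,b^-)\in D^2,\ \vartheta=(\vartheta^+,\vartheta^-)\in\R^2\}$$
of \cite[Sections 2.1 and 4.1.1]{R}. For $g\in\Mt$, \emph{collar coordinates} identify $(C_0,g)$ with $\Sigma_Y=[-Y,Y]\times S^1$, equipped with the metric $\rho^2(ds^2+d\theta^2)$, where
$$\rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad Y=\frac{2\pi}\ell\Big(\frac\pi2-\arctan(\eta\ell)\Big),$$
and $\eta>0$ is fixed. On the boundary circles this identification is given by the M\"obius maps $z\mapsto e^{i\vartheta^\pm}(z+b^\pm)/(1+\overline{b^\pm}z)$. We call the images $y_1,\dots,y_6$ of the points $(\pm1,\theta_k)$ the \emph{marked points}. As $\ell\to0$, the metrics $G_\ell$ converge locally smoothly on $C_\pm$ to hyperbolic cusps. There is an $L^2$-orthogonal splitting
$$T_g\Mt=\R\cdot(ds^2-d\theta^2)\oplus\{L_Xg:X\in\mathcal X_g\},$$
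where $\mathcal X_g$ is the six-dimensional space of vectorfields generating the $h_{b,\vartheta}$.

Constants may depend on $\alpha_\pm$, on $\eta$ and on an upper bound $E_0$ for the energy. Since $E(u,g)\geq\pi\dist(\Gamma_+,\Gamma_-)^2/(2Y)$, we always have $Y\geq Y_0>0$. We need three properties of the metrics, which are explained in appendix \ref{app:metric}.
\begin{itemize}
\item[(M1)] $\ell$ is comparable to $1/Y$, and $\rho(s)$ is comparable to $(1+Y-\abs s)^{-1}$.
\item[(M2)] Along curves in $\Mt$ we have $\abs{\frac d{dt}\sqrt\ell}+\abs{\dot\vartheta}+\sum_\pm\frac{\abs{\dot b^\pm}}{1-\abs{b^\pm}}\leq C\norm{\pt g}_{L^2}$.
\item[(M3)] The fields in $\mathcal X_g$ are multiples of $\partial_\theta$. If $\abs{b^\pm}\leq b_0<1$, there are $X_j\in\mathcal X_g$ with $X_j(y_k)=\delta_{jk}\partial_\theta$ and $\norm{X_j}_{L^\infty}+\norm{L_{X_j}g}_{L^2}\leq C(b_0)$.
\end{itemize}

\subsection{Definition of the flow}

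We work in collar coordinates with the flat metric, and write the trace of $u$ on both circles as $\alpha(\vph)$. We identify the Hopf-differential with the function $\Phi=\abs{u_s}^2-\abs{u_\theta}^2-2iu_s\cdot u_\theta$, and a vectorfield with the function $X=X^s+iX^\theta$. We call $X$ \emph{tangential} if $X^s=0$ on the boundary, and we let $\db=\frac12(\partial_s+i\partial_\theta)$. For $u\in H^1$ with $\Delta u\in L^2$ set
$$\la u_\nu,v\ra=\int\na u\cdot\na v+\Delta u\cdot v,\qquad
\cB_u(X)=\Rea\int\Phi\,\db X+\int du(X)\cdot\Delta u.$$
The first expression depends only on the trace of $v$. In the second, $\Rea\int\Phi\,\db X=\frac14\la\Rea(\Phi\,dz^2),L_Xg\ra_{L^2(g)}$. If $X$ is tangential and $u$ is of class $H^2$ near its support, then
\begin{equation}\label{eq:B}
\cB_u(X)=\int_{\partial\Sigma_Y}X^\theta\,u_\theta\cdot u_\nu\,d\theta.
\end{equation}

\begin{defn}\label{def:stat}
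A pair $(u,g)\in H^1_{\Gamma,*}(C_0)\times\Mt$ with $\Delta u\in L^2$ is \emph{stationary} if
\begin{equation}\label{VI}
\la u_\nu,\alpha'(\vph)(\psi-\vph)\ra\geq0
\end{equation}
for all monotone $\psi\in H^{1/2}$ that agree with $\vph$ at the marked points, and if $\cB_u(X)=0$ for all smooth tangential $X$ that vanish at the marked points. Its \emph{slope} is
$$\cS(u,g)=\Big(\norm{\Delta_gu}_{L^2(g)}^2+\norm{\tfrac14P_g\Rea(\Phi\,dz^2)}_{L^2(g)}^2\Big)^{1/2},$$
where $P_g$ is the $L^2$-orthogonal projection onto $T_g\Mt$.
\end{defn}

By a \emph{solution} we mean a global stationary weak solution that satisfies the energy inequality, in the sense of \cite[Definition 2.5]{R}. By \cite[Theorem 2.6]{R} a solution exists for all initial data in $H^1_{\Gamma,*}(C_0)\times\Mt$. We use the following properties. The map $u$ is locally $H^1$ in space-time and has bounded energy, and $g$ is locally Lipschitz in time. For almost every $t$ the pair $(u,g)(t)$ is stationary, and
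$$\pt u=\Delta_gu,\qquad\pt g=\tfrac14P_g\Rea(\Phi\,dz^2).$$
(In \cite{R}, \eqref{VI} is integrated in time. The version at almost every time follows by testing with a countable dense set of $\psi$.) Finally, for almost all $t_1<t_2$,
\begin{equation}\label{energy}
E(t_1)-E(t_2)\geq\frac12\int_{t_1}^{t_2}\cS^2\,dt.
\end{equation}
The $L^2$-length of the solution after time $t$ is $L(t)=\int_t^\infty\cS\,dt'$.

\subsection{Main results}

Minimal surfaces are allowed to have branch points, also on the boundary.

\begin{thm}[Convergence of the flow]\label{thm1}
Let $\Gamma_\pm$ be disjoint analytic Jordan curves. Then every solution $(u,g)$ of Teichm\"uller harmonic map flow satisfies exactly one of the following.
\begin{itemize}
\item[(A)] The solution has finite length. As $t\to\infty$, the parameters $(b,\vartheta,\ell)(t)$ converge to a point $(b_\infty,\vartheta_\infty,\ell_\infty)\in D^2\times\R^2\times[0,\infty)$, the maps $u(t)$ converge in $L^2(C_0)$ to a map $u_\infty$, and the energy converges to the area of $u_\infty$. Moreover:
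\begin{itemize}
\item[I] If $\ell_\infty>0$, then $g(t)$ converges smoothly, $u(t)\to u_\infty$ uniformly and strongly in $H^1(C_0)$, and $u_\infty$ is a minimal cylinder spanning $\Gamma_\pm$.
\item[II] If $\ell_\infty=0$, the same convergence holds locally on $C_+\cup C_-$, and the maps $u_\infty\vert_{C_\pm}$ extend across the punctures to minimal discs spanning $\Gamma_\pm$.
\end{itemize}
For some $\kappa>0$ and all large $t$ we have $L(t)\leq(\log t)^{-\kappa}$. In case I, and in case II if the two punctures have different images, we have $L(t)\leq t^{-\kappa}$.
\item[(B)] Up to exchanging the signs, $\abs{b^+(t)}\to1$ while $\limsup_{t\to\infty}\abs{b^-(t)}<1$, and $\Gamma_+$ meets a minimal disc that spans $\Gamma_-$.
\end{itemize}
\end{thm}

The following is an immediate consequence.

\begin{cor}\label{cor}
Alternative (A) holds whenever $\limsup_{t\to\infty}(1-\abs{b^\pm(t)})>0$ for both signs, which is the hypothesis of \cite[Theorem 2.7]{R}. If the curves satisfy \eqref{sep}, for example if each is disjoint from the convex hull of the other, then (A) holds for all initial data.
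\end{cor}

The logarithmic rate cannot in general be replaced by a power of $t$, see section \ref{sect:example}. To state the underlying inequality, let $p^\pm$ be the mean values of $u$ over $\{\pm Y\}\times S^1$ in collar coordinates, and let $d(u,g)=\abs{p^+-p^-}$.

\begin{thm}[\L ojasiewicz inequalities]\label{thm2}
For any $E_*\in\R$, $b_0<1$ and $\ell_0,d_0>0$ there are $\kappa,\eps_0>0$ such that the following holds for every stationary pair with $\abs{E-E_*}+\cS\leq\eps_0$.
\begin{itemize}
\item[(i)] If $\abs{b^\pm}\leq b_0$, then $E-E_*\leq\cS\,\abs{\log\cS}^{-1-\kappa}$.
\item[(ii)] If $\ell\geq\ell_0$ or $d(u,g)\geq d_0$, then $E-E_*\leq\cS^{1+\kappa}$, with no restriction on $b$.
\end{itemize}
\end{thm}

\section{A priori estimates}\label{sect:apriori}

We treat discs together with cylinders. A \emph{stationary map on the disc} is a map $u\in H^1(D)$ with trace $\alpha(\vph)$, where $\vph\in\cK$ and $\alpha$ is one of $\alpha_\pm$, that satisfies the conditions of Definition \ref{def:stat} with marked points $e^{i\theta_k}$. Its slope is $\norm{\Delta u}_{L^2(D)}$. Near $\partial D$ we use the coordinates $e^{s+i\theta}$.

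In this section $\Sigma$ is $\Sigma_Y$ or $\overline D$, and $u$ is stationary with slope $\eps\leq1$. We let $A$ be the neighbourhood of $\partial\Sigma$ of width $Y_0/2$ in the coordinate $s$, and write $\norm\cdot$ for the norm of $H^{1/2}(\partial\Sigma)$. By the regularity theory of Duzaar and Scheven, \eqref{VI} and $\Delta u\in L^2$ imply that $u$ is locally of class $H^2$ up to the boundary, away from the marked points. See \cite[Theorem 8.3]{DS} and \cite[Lemma 2.4]{RS}.

\subsection{Comparison with the harmonic extension}

Let $\hat u$ be the harmonic map on $\Sigma$ with the same trace as $u$. Its energy is
$$\cE(\vph)=\tfrac12\la N\alpha(\vph),\alpha(\vph)\ra,$$
where $N$ is the Dirichlet-to-Neumann operator. On the disc, $N$ is the Fourier multiplier $\Lambda$ with symbol $\abs k$. On $\Sigma_Y$ we set
$$r=Y^{-1/2},\qquad q=e^{-2Y}=e^{-2/r^2}.$$
Then $N$ acts on the pair of $k$-th Fourier coefficients by
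\begin{equation}\label{DtN}
\frac{\abs k}{1-q^{2\abs k}}\begin{pmatrix}1+q^{2\abs k}&-2q^{\abs k}\\-2q^{\abs k}&1+q^{2\abs k}\end{pmatrix}\ \ (k\neq0),
\qquad\frac{r^2}2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\ \ (k=0).
\end{equation}
So $N-\Lambda$ is smoothing, of size $O(1/Y)$, and analytic in $(r,q)$ when these are viewed as independent variables. The value $r=q=0$ describes two discs.

For a pair on the cylinder, let $h^\pm:\overline D\to\R^n$ be the harmonic extensions of $\alpha_\pm\circ\vph_\pm$, where $\vph_\pm\in\cK$ are the boundary maps in the \emph{original} coordinates of $C_0$. By \eqref{DtN} and M\"obius invariance,
\begin{equation}\label{discs}
\cE=E(h^+)+E(h^-)+O(1/Y),\qquad p^\pm=h^\pm(-b^\pm).
\end{equation}
The Courant--Lebesgue lemma thus gives a modulus of continuity for $\vph_\pm$ and $h^\pm$ that is independent of $b$ and $Y$.

On the cylinder, $H=\int_{S^1}\abs{\hat u_s}^2-\abs{\hat u_\theta}^2\,d\theta$ is independent of $s$ and equals $-\partial_Y\cE$. Writing $\partial_r$ for the derivative along $q=e^{-2/r^2}$, we have
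\begin{equation}\label{H}
\partial_r\cE=2Y^{3/2}H,\qquad H=\frac{\pi\,d(u,g)^2}{2Y^2}+O(e^{-2Y}).
\end{equation}

\begin{lemma}\label{lemma:harm}
The difference $v=u-\hat u$ satisfies $\norm{\na v}_{L^2(\Sigma)}+\norm v_{H^2(A)}\leq C\eps$. In particular $E=\cE+O(\eps^2)$. On the cylinder we also have $\abs{\partial_r\cE}\leq C\eps$. The constants are independent of $b$ and $Y$.
\end{lemma}

\begin{proof}
On the cylinder $\norm{\rho^{-1}\Delta v}_{L^2}\leq\eps$, and $\norm{\rho v}_{L^2}\leq C\norm{\na v}_{L^2}$ by (M1) and Hardy's inequality. Testing with $v$ gives $\norm{\na v}_{L^2}\leq C\eps$. The $H^2$ bound follows from the estimates for the Dirichlet problem. On the disc we use Poincar\'e's inequality instead.

Let $\mu(s)=\rho^{-2}(s)/\int_{-Y}^Y\rho^{-2}$, which is comparable to $Y^{-3}(1+Y-\abs s)^2$. The slope controls the component of $\Rea(\Phi\,dz^2)$ along $ds^2-d\theta^2$, that is,
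\begin{equation}\label{horiz}
\Big\vert\int\mu\Rea\Phi\,ds\,d\theta\Big\vert\leq CY^{-3/2}\eps.
\end{equation}
As $\abs{\na\hat u}\leq C(Y^{-1}+e^{\abs s-Y})$ for $\abs s\leq Y-1$, we have $\norm{\mu\na\hat u}_{L^2}\leq CY^{-3/2}$. Therefore
$$\abs H\leq CY^{-3/2}\eps+C\int\mu\big(\abs{\na\hat u}\abs{\na v}+\abs{\na v}^2\big)\leq CY^{-3/2}\eps+CY^{-1}\eps^2.$$
This gives $\abs H\leq CY^{-3/2}\eps$ if $\eps\leq Y^{-1/2}$. Otherwise the same bound follows from $\abs H\leq CY^{-2}$.
\end{proof}

\subsection{The Hopf-differential and the force of the constraint}

For the rest of this section we assume on the cylinder that $\abs{b^\pm}\leq b_0<1$, and we let constants depend on $b_0$.

\begin{lemma}\label{lemma:hopf}
For every Lipschitz tangential field $X$,
\begin{equation}\label{inner}
\abs{\cB_u(X)}+\Big\vert\Rea\int\Phi\,\db X\Big\vert\leq C\eps\norm X_{L^\infty}.
\end{equation}
Furthermore $\norm\Phi_{L^1(A)}\leq C\eps$.
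\end{lemma}

\begin{proof}
We have $\int\abs{\na u}\abs{\Delta u}\leq C\eps$. By stationarity, $\cB_u(X)=\sum_jc_jX^\theta(y_j)$ for some numbers $c_j$. This holds for smooth tangential $X$, and by approximation for Lipschitz ones. On the cylinder we insert the fields from (M3). On the disc we insert infinitesimal M\"obius maps, for which $\db X=0$. In both cases $\abs{c_j}\leq C\eps$, which proves \eqref{inner}.

Now let $\zeta$ be smooth and compactly supported in the interior of $A$, with $\abs\zeta\leq1$. On the cylinder, let $X_0$ be the convolution of $\zeta$ with $\frac1{2\pi}\coth(z/2)$, where $z=s+i\theta$. Then $\db X_0=\zeta$, and $X_0$ is bounded in $C^{1/2}$. Set
$$c=\frac1{2\pi}\Rea\int\zeta,\qquad X_1=X_0-2c\int_0^s\mu.$$
The function $\Rea X_1$ has the same mean on both boundary circles. So there is a holomorphic function $f$ with $\Rea f=\Rea X_1$ on $\partial\Sigma$. It can be chosen bounded independently of $Y$, because the data are H\"older continuous and the non-constant Fourier modes decay exponentially away from the boundary. Thus $X=X_1-f$ is smooth, tangential and bounded, and $\db X=\zeta-c\mu$. Now \eqref{inner} and \eqref{horiz} give $\abs{\Rea\int\Phi\zeta}\leq C\eps$, as required.

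On the disc we use the Euclidean coordinate $z$. We let $X_0$ be the Cauchy transform of $\zeta$ and take $X=X_0-zf$, where $f$ is holomorphic with $\Rea f=\Rea(\bar zX_0)$ on $\partial D$.
\end{proof}

To pass to the boundary we use the following consequence of Kolmogorov's theorem, which is proven in appendix \ref{app:weak}.

\begin{lemma}\label{lemma:weak}
Let $\Psi:A\to\C$ be locally of class $W^{1,1}$ up to $\partial\Sigma$ away from the marked points. Suppose that $\norm\Psi_{L^1(A)}\leq M$, and that $\abs{\Rea\int\Psi\,\db X}\leq M\norm X_{L^\infty}$ for all smooth tangential $X$ supported in $A$. Then
$$\abs{\{y\in\partial\Sigma:\abs{\Psi(y)}>\lambda\}}\leq CM/\lambda\qquad\text{for all }\lambda>0.$$
\end{lemma}

The function $J=u_\nu\cdot\alpha'(\vph)$ is defined almost everywhere on $\partial\Sigma$. It would vanish if there were no monotonicity constraint. Let $Z=\{\vph'=0\}\subset\partial\Sigma$.

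\begin{lemma}\label{lemma:force}
We have $\norm J_{L^{3/2}}\leq C\eps^{1/2}\abs Z^{1/6}$ and
\begin{equation}\label{J}
\la u_\nu,\alpha'(\vph)\zeta\ra=\int_{\partial\Sigma}J\zeta\qquad\text{for all }\zeta\in H^{1/2}\cap C^0.
\end{equation}
For every continuous function $R$ on $\partial\Sigma$,
\begin{equation}\label{flat}
\Big\vert\int JR\Big\vert\leq\norm J_{L^1}\Big(\sup_I\osc_IR+\max_j\abs{R(y_j)}\Big),
\end{equation}
where $I$ ranges over the arcs on which $\vph$ is constant.
\end{lemma}

\begin{proof}
Stationarity and \eqref{eq:B} give $J\vph'=0$ almost everywhere, so $J$ vanishes off $Z$. On $Z$ we have $u_\theta=0$, hence $\abs J^2\leq C\abs{u_\nu}^2=C\abs\Phi$. By Lemmas \ref{lemma:hopf} and \ref{lemma:weak},
$$\abs{\{\abs J>\lambda\}}\leq\min(\abs Z,C\eps\lambda^{-2}),$$
and integration in $\lambda$ gives the first claim. Identity \eqref{J} is clear if $\zeta$ vanishes near the marked points. The general case follows by using logarithmic cut-off functions, since points have zero capacity and $J\in L^1$.

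On each closed arc $\gamma$ between consecutive marked points, let $P$ be a primitive of $J$. By \eqref{VI} and \eqref{J},
$$\sum_\gamma\int_\gamma P\,d\psi\leq\sum_\gamma\int_\gamma P\,d\vph$$
for all admissible Lipschitz $\psi$. The measures $d\psi$ and $d\vph$ have the same mass on each $\gamma$, and $d\psi$ may concentrate near a maximum of $P$. Thus $P=\max_\gamma P$ on the support of $d\vph\vert_\gamma$. It follows that $J=0$ almost everywhere on this support. It also follows that $\int_IJ=0$ for every maximal arc of constancy $I$ that contains no marked point. This proves \eqref{flat}.
\end{proof}

Finally, let $\vph$ be monotone, let $\tilde\vph$ be bounded in some H\"older space $C^\gamma$, and suppose that $w=\vph-\tilde\vph$ satisfies $\norm w_{L^\infty}\leq1$. Then
\begin{equation}\label{interp}
\norm w_{L^\infty}\leq C_\beta\norm w^\beta\qquad\text{for every }\beta\in(0,1).
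\end{equation}
Indeed, $\abs w\geq\frac12\norm w_{L^\infty}$ on an arc of length $c\norm w_{L^\infty}^{1/\gamma}$ on one side of a maximum of $\abs w$, and $H^{1/2}$ embeds into $L^p$ for all $p<\infty$.

\section{The \L ojasiewicz inequality for a non-degenerate three-point-condition}\label{sect:loj}

\begin{prop}\label{prop:loj}
Let $u_i$ be stationary maps on the disc, or stationary pairs on the cylinder with $\abs{b_i^\pm}\leq b_0<1$. Suppose that their slopes $\eps_i$ tend to zero and that $E(u_i)\to E_*$. Then, along a subsequence, $\vph_i\to\vph_0$ uniformly and, on the cylinder, $r_i\to r_0\geq0$. The harmonic extension of $\alpha(\vph_0)$ is minimal and has area $E_*$. It is a disc in the first case, a cylinder if $r_0>0$, and a pair of discs if $r_0=0$. Along the subsequence we have, for some $\kappa>0$,
$$E(u_i)-E_*\leq C\eps_i\,\omega(\eps_i),\qquad
\omega(\sigma)=\begin{cases}\abs{\log\sigma}^{-1-\kappa}&\text{on the cylinder if }r_0=0,\\ \sigma^\kappa&\text{otherwise.}\end{cases}$$
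\end{prop}

We first identify the limit. The $\vph_i$ are equicontinuous and bounded in $H^{1/2}$, so a convergent subsequence exists. By Lemmas \ref{lemma:harm} and \ref{lemma:hopf}, the Hopf-differential of $\hat u_i$ tends to zero in $L^1(A)$. The harmonic extension of $\alpha(\vph_0)$ is therefore weakly conformal on $A$, and hence everywhere.

By Lewy's theorem \cite{Lewy}, see also \cite[Chapter 2]{DHT}, a minimal surface that is continuous up to a boundary arc, and maps it monotonically into a regular analytic curve, extends analytically across that arc. So $\vph_0$ is analytic. The gradient of $\cE$ is
$$\cG(\vph)=\alpha'(\vph)\cdot N\alpha(\vph).$$
Conformality gives $\cG(\vph_0)\vph_0'=0$. Since $\vph_0$ has degree one on each circle, $\cG(\vph_0)=0$.

\subsection{Reduction to finite dimensions}

We carry out a Lyapunov--Schmidt reduction, compare \cite{BT,Simon}, in which both monotonicity and the three-point-condition are ignored. Let $\Pi$ be the projection onto the Fourier modes $\abs k\leq k_0$, and let $\xi$ denote elements of its range. Our parameter is $x=\xi$ on the disc, $x=(\xi,r)$ if $r_0>0$, and $x=(\xi,r,q)$ if $r_0=0$. In the last case $q$ is an independent variable. The base point $x_0$ is $0$, $(0,r_0)$ or $(0,0,0)$ respectively. In all cases $N$ depends analytically on $x$.

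\begin{lemma}\label{lemma:LS}
If $k_0$ is large, there are $c>0$ and functions $\vph_x(\theta)$, analytic in $(x,\theta)$ for $x$ near $x_0$, such that
$$\vph_{x_0}=\vph_0,\qquad\Pi(\vph_x-\vph_0)=\xi,\qquad(1-\Pi)\cG(\vph_x)=0.$$
For all $w\in H^{1/2}$ with $\Pi w=0$ and $\norm w_{L^\infty}\leq c$ we have
\begin{equation}\label{coercive}
c\norm w^2\leq\la\cG(\vph_x+w),w\ra.
\end{equation}
\end{lemma}

\begin{proof}
Let $\norm{\chi-\vph_0}_{C^3}\leq1$ and $W=\alpha(\chi+w)-\alpha(\chi)$. Both $W-\alpha'(\chi)w$ and $W-\alpha'(\chi+w)w$ have the form $w^2a(\theta,w)$ with $a$ bounded in $C^1$. Their $H^{1/2}$ norms are thus at most $C\norm w_{L^\infty}\norm w$. For small $\norm w_{L^\infty}$ it follows that $\norm W$ is comparable to $\norm w$, and that
\begin{align*}
\la\cG(\chi+w)-\cG(\chi),w\ra&=\la NW,\alpha'(\chi+w)w\ra+\int N\alpha(\chi)\cdot\big(\alpha'(\chi+w)-\alpha'(\chi)\big)w\\
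&\geq2c\norm w^2-C\norm w_{L^2}^2.
\end{align*}
We choose $k_0$ so that the right-hand side is at least $c\norm w^2$ on $\ker\Pi$.

For $j=0,1$ let $\mathbb A^j$ be the Banach algebra with norm $\sum_k(1+\abs k)^je^{\tau\abs k}\abs{\zeta_k}$, where $\zeta_k$ are the Fourier coefficients. For small $\tau>0$, the map $\zeta\mapsto\cG(\vph_0+\zeta)$ is analytic from a neighbourhood of $0$ in $\mathbb A^1$ to $\mathbb A^0$, jointly with the parameters. The commutator of $\Lambda$ with multiplication by an element of $\mathbb A^1$ is bounded on $\mathbb A^0$. So the linearisation $\mathcal L$ at the base point differs from $\abs{\alpha'(\vph_0)}^2\Lambda$ by an operator that is bounded on $\mathbb A^0$, and hence compact from $\mathbb A^1$ to $\mathbb A^0$.

Therefore $(1-\Pi)\mathcal L:\mathbb A^1\cap\ker\Pi\to\mathbb A^0\cap\ker\Pi$ is Fredholm of index zero. It is injective by the estimate above. The analytic implicit function theorem yields $\vph_x$, and the choice $\chi=\vph_x$ gives \eqref{coercive}.
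\end{proof}

We set $F(x)=\cE(\vph_x)$, which is an analytic function of $x$.

\subsection{A direction of descent}

Let $p(x,\theta)$ be one of the four functions
\begin{equation}\label{p}
\vph_x'(\theta),\qquad\sin(\vph_x(\theta)-\theta_k),\quad k=0,1,2.
\end{equation}
At $x_0$ none of them vanishes identically on a boundary circle. By the Weierstrass preparation theorem we can cover $\partial\Sigma$ by finitely many closed arcs on which, for $x$ in a closed ball $B$ around $x_0$,
\begin{equation}\label{weier}
p(x,\theta)=a(x,\theta)\prod_j(\theta-z_j).
\end{equation}
Here $a$ is analytic and nowhere zero, and the product is a polynomial whose coefficients are analytic in $x$. In particular there is $m\geq1$ such that
\begin{equation}\label{sublevel}
\vph_x'\text{ has at most $m$ zeros},\qquad\abs{\{\abs{\vph_x'}\leq\lambda\}}\leq C\lambda^{1/m}.
\end{equation}

The next lemma gives a direction in which $F$ changes quickly while the zeros of the functions \eqref{p} are, up to small errors, transported by a Lipschitz vectorfield. Resolution of singularities is a known route to \L ojasiewicz inequalities, see \cite{Feehan}. Interpolating the velocities of roots by a Lipschitz field is an idea from equisingularity theory \cite{Most}.

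\begin{lemma}\label{lemma:descent}
There are $\kappa>0$ and $C$ with the following property. Let $x$ be close to $x_0$, with $\sigma=F(x)-F(x_0)>0$. If $r_0=0$, assume also that $x$ lies on the hypersurface $\{r>0,\ q=e^{-2/r^2}\}$. Then there are a vector $V$, tangent to this hypersurface if $r_0=0$, and a Lipschitz function $X:\partial\Sigma\to\R$ such that
$$\partial_VF\geq\sigma/2,\qquad\abs V+\norm X_{L^\infty}\leq C\omega(\sigma),\qquad\norm{X'}_{L^\infty}\leq C,$$
and such that each of the functions \eqref{p} satisfies
\begin{equation}\label{transport}
\abs{\partial_Vp-X\partial_\theta p}\leq C(\abs p+\sigma)\quad\text{on }\partial\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of all $(x,(z_j))$ where $x\in B$ and $(z_j)$ lists, with multiplicity, the roots of all the polynomials in \eqref{weier}. It is compact and semianalytic. Write $t_j=\Rea z_j$ and consider the functions
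\begin{equation}\label{list}
\sigma=F-F(x_0),\qquad\Ima z_j,\qquad\sin\tfrac12(t_j-t_k),\qquad\text{and also $r$ and $q$ if }r_0=0.
\end{equation}
We apply Hironaka's theorems in the form of \cite[Theorem 0.1 and Corollary 4.9]{BM}. They show that $S$ is the image of a compact analytic manifold under an analytic map with the following property. In suitable coordinates $y$ centred at any given point, each function $f$ in \eqref{list} either vanishes identically or is a monomial $\prod y_i^{n_i(f)}$ times a nowhere vanishing analytic function.

By compactness, it suffices to work in finitely many such charts centred at points over $x_0$, and these may be taken as small as we wish. Fix a point $y$ over $x$. The fields $D_i=y_i\partial_{y_i}$ satisfy
$$D_if=\big(n_i(f)+O(\abs{y_i})\big)f$$
for the functions \eqref{list}. Since $\sigma$ vanishes at the centre, there is an index $i$ with $n_i(\sigma)\geq1$ and $\abs{y_i}\leq C\sigma^c$. Here and below, $c>0$ depends only on the exponents. We claim that there is a vector $\Xi$ at $y$ with
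\begin{equation}\label{Xi}
\Xi\sigma\geq\sigma/2,\qquad\abs\Xi\leq C\omega(\sigma),\qquad\abs{\Xi f}\leq C(\abs f+\sigma)\ \text{ for $f$ in \eqref{list}},
\end{equation}
which, if $r_0=0$, also annihilates $\Theta=\log\abs{\log q}+2\log r$. Note that the hypersurface is a level set of $\Theta$. On the disc, or if $r_0>0$, we take $\Xi=D_i$.

If $r_0=0$, then at the point $y$ we have
$$D_l\Theta=2n_l(r)-\tfrac12r^2n_l(q)+O(\abs{y_l})\qquad\text{for all }l.$$
We take $\Xi=D_i-\lambda D_l$ with $\lambda=D_i\Theta/D_l\Theta$, where $l$ is chosen as follows.

\emph{Case 1: $n_i(r)=0$.} Choose $l$ with $n_l(r)\geq1$ and $\abs{y_l}\leq Cr^c$. Then $D_l\Theta\geq1$, so $\abs\lambda\leq C(\abs{y_i}+n_i(q)r^2)$ is small. If $n_i(q)\geq1$, then $q\leq C\abs{y_i}\leq C\sigma^c$, and so $r^2\leq C/\abs{\log\sigma}$. In either case
$$\abs\Xi\leq\abs{y_i}+\abs{\lambda y_l}\leq C\sigma^c+C\abs{\log\sigma}^{-1-c/2},$$
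and \eqref{Xi} follows.

\emph{Case 2: $n_i(r)\geq1$.} Now $r\leq C\sigma^c$. Choose $l$ with $n_l(q)\geq1$ and $\abs{y_l}\leq Cq^c$. Since $\abs{y_l}$ is then much smaller than $r^2$, we must have $n_l(r)=0$, and $\abs{D_l\Theta}\geq r^2/4$. Hence $\abs{\lambda y_l}\leq Cr^{-2}e^{-2c/r^2}\leq C\sigma^2$, and \eqref{Xi} follows again.

Denote derivatives along $\Xi$ by a dot and set $V=\dot x$. By \eqref{Xi} we have $\abs V+\abs{\dot z_j}\leq C\omega(\sigma)$ and
$$\abs{\Ima\dot z_j}\leq C(\abs{\Ima z_j}+\sigma),\qquad\abs{\dot t_j-\dot t_k}\leq C_1\big(\dist_{S^1}(t_j,t_k)+\sigma\big).$$
On each boundary circle we use the roots belonging to that circle to define
$$X(\theta)=\min\Big\{\max_j\abs{\dot t_j},\ \min_j\big(-\dot t_j+C_1\dist_{S^1}(\theta,t_j)\big)\Big\}.$$
This function obeys the claimed bounds, and $\abs{X(t_j)+\dot t_j}\leq C_1\sigma$. Consequently $\abs{X(\theta)+\dot z_j}\leq C(\abs{\theta-z_j}+\sigma)$. The identity \eqref{weier} holds throughout the chart, so we may differentiate it to get
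$$\partial_Vp-X\partial_\theta p=\frac{\partial_Va-X\partial_\theta a}a\,p-a\sum_j(\dot z_j+X)\prod_{k\neq j}(\theta-z_k).$$
This implies \eqref{transport}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loj}}

We drop the index $i$, which is assumed to be large. Let $x$ be given by $\xi=\Pi(\vph-\vph_0)$ and by the parameters of $\Sigma$, so that $x\to x_0$. Then $w=\vph-\vph_x$ satisfies $\Pi w=0$ and $\norm w_{L^\infty}\to0$. Let $u_x$ be the harmonic extension of $\alpha(\vph_x)$ to $\Sigma$. It is bounded in $C^2(A)$. We write
$$n_x=\partial_\nu u_x,\qquad J_x=\cG(\vph_x)=\alpha'(\vph_x)\cdot n_x,\qquad U=u-u_x.$$
By \eqref{J} and Lemma \ref{lemma:harm},
\begin{equation}\label{GJ}
\la\cG(\vph),\zeta\ra=\int J\zeta+O(\eps\norm\zeta_{L^2})\qquad\text{for }\zeta\in H^{1/2}\cap C^0.
\end{equation}

\emph{Step 1.} We claim that, for some $\kappa_1>0$,
\begin{equation}\label{delta}
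\delta:=\eps+\norm J_{L^{3/2}}+\norm w+\norm w_{L^\infty}+\norm{J_x}_{C^1}+\norm U_{H^1(A)}\leq C\eps^{1/2+\kappa_1}.
\end{equation}
From \eqref{coercive} and \eqref{GJ} we get $\norm w\leq C(\eps+\norm J_{L^{3/2}})$. For each fixed smooth $\zeta$ we have $\abs{\la\cG(\vph)-J_x,\zeta\ra}\leq C_\zeta\norm w$, and $J_x$ lies in the finite-dimensional range of $\Pi$. Together with Lemmas \ref{lemma:harm} and \ref{lemma:force}, this gives
\begin{equation}\label{first}
\norm w+\norm{J_x}_{C^1}+\norm U_{H^1(A)}\leq C(\eps+\norm J_{L^{3/2}})\leq C\eps^{1/2}.
\end{equation}

To improve the exponent we show that $Z$ is small. Choose $T\in C_c^\infty(\R^n,\R^n)$ with $T\circ\alpha=\alpha'/\abs{\alpha'}^2$, and set
$$\Psi=T(u)\cdot(\partial_\theta u+i\partial_su)-T(u_x)\cdot(\partial_\theta u_x+i\partial_su_x).$$
On $A$ we have
$$\abs\Psi\leq C(\abs U+\abs{\na U}),\qquad\abs{\db\Psi}\leq C\big(\abs{\Delta u}+\abs U+\abs{\na U}+\abs{\na U}^2\big).$$
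On $\partial\Sigma$ we have $\Rea\Psi=\vph'-\vph_x'$ and $\abs{\Ima\Psi}\leq C(\abs J+\abs{J_x})$. For tangential $X$, integration by parts in $\Rea\int\Psi\,\db X$ produces a boundary term that involves only $\Ima\Psi$. The marked points do not contribute, as $\Psi\in L^2$ and points have zero capacity. By \eqref{first}, Lemma \ref{lemma:weak} thus applies with $M=C\eps^{1/2}$. Using \eqref{sublevel} we find
$$\abs Z\leq\abs{\{\abs{\vph_x'}\leq\eps^{1/4}\}}+\abs{\{\abs{\vph'-\vph_x'}>\eps^{1/4}\}}\leq C\eps^{1/(4m)}.$$
So $\norm J_{L^{3/2}}\leq C\eps^{1/2+1/(24m)}$ by Lemma \ref{lemma:force}. Now \eqref{first} and \eqref{interp} give \eqref{delta}.

\emph{Step 2.} The function $(x,\zeta)\mapsto\cE(\vph_x+\zeta)$ is smooth for $\zeta$ near $0$ in the Banach algebra $H^{1/2}\cap C^0$. For every $x$, its $\zeta$-derivative at $\zeta=0$ vanishes on $\ker\Pi$. So for $\zeta\in\ker\Pi$ both $\cE(\vph_x+\zeta)-F(x)$ and its $x$-derivative are quadratically small in $\zeta$. In particular
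\begin{equation}\label{EF}
E(u)=F(x)+O(\delta^2).
\end{equation}
This shows that $E_*=F(x_0)$ is the area of the limit. It also proves the claimed estimate if $\sigma=F(x)-F(x_0)\leq0$.

Otherwise we take $V$ and $X$ from Lemma \ref{lemma:descent}. If $r_0=0$, then $V$ is tangent to $q=e^{-2/r^2}$. So in all cases
\begin{equation}\label{VF}
\frac\sigma2\leq\partial_VF=\la\cG(\vph),\partial_V\vph_x\ra+V^r\partial_r\cE+O(\delta^2)=\int J\,\partial_V\vph_x+O(\eps\,\omega(\sigma)+\delta^2),
\end{equation}
by \eqref{GJ} and Lemma \ref{lemma:harm}. The term with $V^r$ is absent on the disc. We now split
$$\partial_V\vph_x=X\vph_x'+R.$$

\emph{Step 3: the inner variation.} Extend $X\partial_\theta$ by a fixed cut-off function to a field $\tilde X$ supported in $A$. The expression $\cB_u(\tilde X)$ is quadratic in $u=u_x+U$, and $\cB_U(\tilde X)=O(\delta^2)$ because $\tilde X$ is uniformly Lipschitz. We compute the other terms from \eqref{eq:B}, after mollifying $U$ in $\theta$ and passing to the limit. This gives
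$$\cB_u(\tilde X)=\la u_\nu,X\vph_x'\alpha'(\vph_x)\ra-\int_{\partial\Sigma}U\cdot\partial_\theta(Xn_x)+O(\delta^2).$$
Let $K=\int X\vph_x'\,w\,\alpha''(\vph_x)\cdot n_x$. We have $\norm{u_\nu-n_x}_{H^{-1/2}}\leq C\delta$ and $\norm{\alpha'(\vph)-\alpha'(\vph_x)}\leq C\delta$. By \eqref{J}, the first term is therefore
$$\int JX\vph_x'-\la u_\nu,X\vph_x'(\alpha'(\vph)-\alpha'(\vph_x))\ra=\int JX\vph_x'-K+O(\delta^2).$$
On the boundary $U=\alpha'(\vph_x)w+O(w^2)$, so
$$-\int U\cdot\partial_\theta(Xn_x)=-\int w\,\partial_\theta(XJ_x)+K+O(\delta^2)=K+O(\delta^2).$$
The terms $K$, which are only linear in $w$, cancel. With \eqref{inner} we obtain
\begin{equation}\label{JX}
\Big\vert\int JX\vph_x'\Big\vert\leq C\eps\,\omega(\sigma)+C\delta^2.
\end{equation}

\emph{Step 4: the remainder.} Estimate \eqref{transport} for $p=\vph_x'$ gives $\abs{R'}\leq C(\abs{\vph_x'}+\sigma)$. If $\vph$ is constant on an arc $I$, then $\osc_I\vph_x\leq2\norm w_{L^\infty}$. By \eqref{sublevel} we get $\int_I\abs{\vph_x'}\leq C\delta$, and hence $\osc_IR\leq C(\delta+\sigma)$.

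At a marked point $y_j$ we have $\vph(y_j)=\theta_k$ for some $k$, so $\abs{\vph_x(y_j)-\theta_k}\leq\delta$. Estimate \eqref{transport} for $p=\sin(\vph_x-\theta_k)$ then gives $\abs{R(y_j)}\leq C(\delta+\sigma)$. By \eqref{flat},
$$\Big\vert\int JR\Big\vert\leq C\delta(\delta+\sigma).$$
We insert this and \eqref{JX} into \eqref{VF} and absorb the term $C\delta\sigma$. The result is
$$\sigma\leq C\eps\,\omega(\sigma)+C\eps^{1+2\kappa_1}.$$
In particular $\sigma\leq\eps$, so $\omega(\sigma)\leq\omega(\eps)$. Together with \eqref{EF}, and after reducing $\kappa$, this proves the proposition.\qed

\section{Degenerating three-point-conditions}\label{sect:deg}

\subsection{Almost critical discs}

The $L^2$ norm of the tension is not conformally invariant, so it is of little use on the scale of a bubble. The next lemma replaces it by an invariant condition.

\begin{lemma}\label{lemma:prox}
Let $\vph\in\cK$, and let $h$ be the harmonic extension of $\alpha(\vph)$ to $D$. Suppose that $E(h)\leq E_0$ and that, for some $\eps\leq1$,
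\begin{equation}\label{weakslope}
\la h_\nu,\alpha'(\vph)(\psi-\vph)\ra\geq-\eps\norm{\psi-\vph}_{L^\infty}\qquad\text{for all }\psi\in\cK.
\end{equation}
Then there is a stationary map $u^*$ on the disc such that, for every $\beta\in(0,1)$,
$$\norm{\Delta u^*}_{L^2}+\norm{u^*-h}_{L^\infty}\leq C_\beta\eps^\beta,\qquad0\leq E(h)-E(u^*)\leq C_\beta\eps^{2\beta}.$$
\end{lemma}

\begin{proof}
Let $u^*$ minimise $E(v)+\frac M2\norm{v-h}_{L^2}^2$ among maps with boundary values in $\alpha(\cK)$, where $M$ is a large constant fixed below. This is one step of the time-discretisation in \cite{CL,DS,R}. The minimiser exists by the Courant--Lebesgue lemma. Outer and inner variations show that it is stationary, with
$$\Delta u^*=MW,\qquad W=u^*-h.$$
Moreover $E(u^*)\leq E(h)$ and $\norm W_{L^2}^2\leq2E_0/M$. Write $\alpha(\vph^*)$ for the trace of $u^*$.

The traces of $W$ are equicontinuous and tend to zero in $L^2(\partial D)$ as $M\to\infty$. Also, $\abs W^2$ is subharmonic and the maps $h$ are equicontinuous. Given a small $\tau>0$, we can thus choose $M=M(\tau,E_0)$ so that, with $\varrho_0=M^{-1/2}$,
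$$\norm W_{L^\infty}\leq\tau,\qquad\osc_{B_{4\varrho_0}(z)}u^*\leq\tau\quad\text{for all }z\in\overline D.$$
All balls are intersected with $\overline D$. Until $\tau$ is fixed, constants are independent of $\tau$ and $M$.

We claim that, for some $\gamma>0$,
\begin{equation}\label{morrey}
\int_{B_\varrho(z)}\abs{\na u^*}^2\leq C\tau^2(\varrho/\varrho_0)^{2\gamma}\qquad\text{for }z\in\overline D,\ \varrho\leq\varrho_0.
\end{equation}
First let $z\in\partial D$, and suppose that $B_{2\varrho}(z)$ contains no marked point other than possibly $z$. Let $a_0=\vph^*(z)$ and $p=\alpha(a_0)$, and let $\chi$ be a radially non-increasing cut-off function between $B_\varrho$ and $B_{2\varrho}$. Then $\psi=\vph^*-\chi^2(\vph^*-a_0)$ belongs to $\cK$. On the relevant short arc of the curve we can write
$$\alpha'(a)(a-a_0)=\alpha(a)-p+Q(\alpha(a)),$$
where $Q(p)=0$ and $Q$ has Lipschitz constant $C\tau$. We extend $Q$ to $\R^n$ with such a bound, and test \eqref{VI} with $-\chi^2(u^*-p+Q(u^*))$. This gives
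$$\int_{B_\varrho}\abs{\na u^*}^2\leq\frac C{\varrho^2}\int_{B_{2\varrho}\setminus B_\varrho}\abs{u^*-p}^2+C\tau^2(\varrho/\varrho_0)^2.$$
The first term on the right is at most $C\tau^2$. It is also at most $C\int_{B_{2\varrho}\setminus B_\varrho}\abs{\na u^*}^2$. Indeed, monotonicity gives $\abs{u^*(z_1)-p}\leq C\abs{u^*(z_1)-u^*(z_2)}$ for $z_1$ and $z_2$ on different components of $\partial D\cap(B_{2\varrho}\setminus B_\varrho)$, so the trace and Poincar\'e inequalities apply.

The same estimates hold for interior balls, with $p$ a mean value and $Q=0$. Hole-filling gives power decay for both kinds of balls. For general $z$ we use in turn balls around $z$, around the nearest boundary point and around the nearest marked point. This proves \eqref{morrey}.

Morrey's lemma \cite[Lemma 5.4.1]{Morrey} says that a planar function $f$ with $\int_{B_\varrho}\abs f\leq a\varrho^{2\gamma}$ on all balls of radius $\varrho\leq1$ satisfies $\int\abs f\zeta^2\leq Ca\norm\zeta_{H^1}^2$. After rescaling by $\varrho_0$, it gives
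\begin{equation}\label{mult}
\int\abs{\na u^*}^2\abs W^2\leq C\tau^2\norm W_M^2,\qquad\norm W_M^2:=\int\abs{\na W}^2+M\abs W^2.
\end{equation}

Let $w=\vph^*-\vph$. On $\partial D$ we can write $\alpha'(\vph)w=W+Q_1$ and $\alpha'(\vph^*)w=W+Q_2$. Here $Q_i=B_i(h,u^*)[W,W]$ for fixed smooth, compactly supported families $B_i$ of bilinear maps. The same formula defines $Q_i$ on $D$, and
$$\abs{Q_i}\leq C\abs W^2,\qquad\abs{\na Q_i}\leq C\big(\abs W\abs{\na W}+\abs W^2\abs{\na u^*}\big).$$
By \eqref{mult},
$$\int(\abs{\na h}+\abs{\na u^*})\abs{\na Q_i}+M\abs W\abs{Q_i}\leq C\tau\norm W_M^2.$$
We now use \eqref{weakslope} with $\psi=\vph^*$, and \eqref{VI} for $u^*$ with $\psi=\vph$. We get
\begin{align}
-\int\na h\cdot\na W&\leq\eps\norm w_{L^\infty}+C\tau\norm W_M^2,\label{hW}\\
\int\na u^*\cdot\na W+M\abs W^2&\leq C\tau\norm W_M^2.\notag
\end{align}
We add these inequalities and fix $\tau$ small, which also fixes $M$. Then $\norm W_M^2\leq2\eps\norm w_{L^\infty}$.

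By \eqref{morrey}, $\vph^*$ is bounded in $C^\gamma$, so \eqref{interp} applies. Since $\norm w\leq C\norm W_M$, we conclude that $\norm W_M+\norm w_{L^\infty}\leq C_\beta\eps^\beta$ for every $\beta<1$. The bound on $\norm W_{L^\infty}$ follows from the maximum principle. Finally, $E(h)-E(u^*)\leq-\int\na h\cdot\na W$, and \eqref{hW} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Part (a) of the next lemma, and the bound \eqref{neck} in its proof, are due to Rupflin and Schrecker \cite[Theorems 1.4 and 1.5]{RS}. We include the short arguments.

\begin{lemma}\label{lemma:deg}
Let $(u_i,g_i)$ be stationary pairs with slopes $\eps_i\to0$ and energies $E_i\to E_*$.
\begin{itemize}
\item[(a)] If $\abs{b_i^+}\to1$ or $\abs{b_i^-}\to1$, then $\ell_i\to0$.
\item[(b)] If $\ell_i\to0$, then along a subsequence the maps $h_i^\pm$ converge uniformly to minimal discs spanning $\Gamma_\pm$.
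\item[(c)] If $\ell_i\to0$ and $d(u_i,g_i)\geq d_0>0$, then $E_i-E_*\leq C\eps_i^{1+\kappa}$ along a subsequence, for some $\kappa>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\abs{b_i^+}\to1$ while $Y_i$ is bounded along a subsequence. Then the $\hat u_i$ subconverge weakly to a harmonic map on a finite cylinder, with boundary values in $\Gamma_+$ and $\Gamma_-$. The maps $\vph_+$ are equicontinuous in the original coordinates and the M\"obius maps degenerate, so the limit is constant on the upper circle. By \eqref{H} and Lemma \ref{lemma:harm} it has $H=0$, so its normal derivative vanishes on that circle too. The limit is thus constant, which contradicts $\Gamma_+\cap\Gamma_-=\emptyset$.

(b) By \eqref{DtN} and Lemma \ref{lemma:harm}, the difference $u_\nu-\Lambda\alpha(\vph)$ is a function whose $L^1$ norm is at most $\tilde\eps=C(\eps+1/Y)$. Both $\la\Lambda\cdot,\cdot\ra$ and the supremum norm are M\"obius invariant. So \eqref{VI} implies that $h_i^\pm$ satisfy \eqref{weakslope} with $\tilde\eps_i\to0$ in place of $\eps$. Let $u_i^{*,\pm}$ be the maps given by Lemma \ref{lemma:prox}. Along a subsequence their energies converge to numbers $E_*^\pm$, and Proposition \ref{prop:loj} applies to them. This proves (b).

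(c) By \eqref{H} we have $H\geq d_0^2/Y_i^2$ for large $i$. Lemma \ref{lemma:harm} then gives
\begin{equation}\label{neck}
1/Y_i\leq C\eps_i^2.
\end{equation}
Hence $\tilde\eps_i\leq C\eps_i$. By \eqref{discs} and Lemmas \ref{lemma:harm} and \ref{lemma:prox},
$$E_i=E(u_i^{*,+})+E(u_i^{*,-})+O(\eps_i^{2\beta}).$$
In particular $E_*=E_*^++E_*^-$. Proposition \ref{prop:loj} gives $E(u_i^{*,\pm})-E_*^\pm\leq C\eps_i^{\beta(1+\kappa)}$, with $\kappa$ independent of $\beta$. It remains to choose $\beta$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If one of the claims were false, there would be counterexamples $(u_i,g_i)$ for $\kappa=\eps_0=1/i$. It suffices to show that a subsequence satisfies the claimed inequality with a fixed $\kappa>0$, up to a constant factor. For (i) this is Proposition \ref{prop:loj}.

For (ii), suppose first that $\ell_i$ is bounded away from zero along a subsequence. Then $\abs{b_i^\pm}$ is bounded away from $1$ along it, by Lemma \ref{lemma:deg}(a), and Proposition \ref{prop:loj} applies with $r_0>0$. Otherwise $\ell_i\to0$, so $d(u_i,g_i)\geq d_0$ for large $i$, and Lemma \ref{lemma:deg}(c) applies.
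\end{proof}

\section{Asymptotics of global solutions}\label{sect:asympt}

\subsection{Proof of Theorem \ref{thm1}}

By \eqref{energy} we have $E(t)=E_*+e(t)$ almost everywhere, where $e$ is non-increasing, tends to zero, and satisfies $e'\leq-\frac12\cS^2$ almost everywhere. If $e$ vanishes at a finite time, then $L$ vanishes from then on. In estimating $L$ we may thus assume $e>0$.

Fix $b_0<1$ and $c_0>0$. By Theorem \ref{thm2} there are $c,\kappa>0$ such that
\begin{equation}\label{KL}
\cS\geq c\,e\abs{\log e}^{1+\kappa}
\end{equation}
at almost every large time at which $\max\abs{b^\pm}\leq b_0$ or $\cS+d\geq c_0$. Indeed, this is trivial if $\cS\geq\sqrt e$, and otherwise $\cS$ is small and $\abs{\log\cS}\geq\frac12\abs{\log e}$. If \eqref{KL} holds almost everywhere on $(t_1,t_2)$, then
\begin{equation}\label{length}
\int_{t_1}^{t_2}\cS\,dt\leq C\int_{t_1}^{t_2}\frac{-e'\,dt}{e\abs{\log e}^{1+\kappa}}\leq C\abs{\log e(t_1)}^{-\kappa}.
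\end{equation}

\emph{Solutions of infinite length.} Suppose that $L(0)=\infty$. The functions $a^\pm=-\log(1-\abs{b^\pm})$ satisfy $\abs{\dot a^\pm}\leq C\cS$ by (M2).

Assume that $\max a^\pm\leq a_0$ at arbitrarily large times. Estimate \eqref{length} applies for as long as $\max a^\pm\leq a_0+1$. If we start late enough, it shows that the solution never leaves this region, and so has finite length. Hence $\max a^\pm\to\infty$.

By \eqref{discs} and the equicontinuity of $h^\pm$, there is $a_1$ such that $d\geq\frac12\dist(\Gamma_+,\Gamma_-)$ whenever $\min a^\pm\geq a_1$. If $\min a^\pm\geq a_1+1$ at arbitrarily large times, the same argument traps the solution in $\{\min a^\pm\geq a_1\}$ and again gives finite length. So $\min a^\pm$ is bounded. By continuity, one of the two functions, say $a^+$, tends to infinity while the other is bounded.

Finally, by \eqref{length} there is no $c_0>0$ with $\cS+d\geq c_0$ for almost all large $t$. So there are times $t_i\to\infty$ at which the pair is stationary, $E\to E_*$ and $\cS+d\to0$. By Lemma \ref{lemma:deg}(a) and (b), the maps $h^-(t_i)$ subconverge uniformly to a minimal disc spanning $\Gamma_-$. The points $p^-(t_i)$ approach this disc, the points $p^+(t_i)$ approach $\Gamma_+$, and $\abs{p^+-p^-}\to0$. Thus (B) holds.

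\emph{Solutions of finite length.} Suppose that $L(0)<\infty$. By (M2) the parameters converge, with $\abs{b_\infty^\pm}<1$. So (B) fails, and the metrics converge as claimed. The volume form of $G_\ell$ does not depend on $\ell$, because $\partial_\ell G_\ell$ is trace-free. The volume forms of $g(t)$ are hence uniformly equivalent, and $u(t)$ converges in $L^2(C_0)$ to a map $u_\infty$.

We apply Proposition \ref{prop:loj} and Lemma \ref{lemma:harm} along a sequence of times with $\cS\to0$. They show that $u_\infty$ is a minimal cylinder if $\ell_\infty>0$ and a pair of minimal discs if $\ell_\infty=0$. They also show that $u_\infty$ is smooth up to $\partial C_0$ and has energy $E_*$.

Since $u$ is continuous in time with values in $L^2$, lower semicontinuity gives $\limsup_{t\to\infty}E(t)\leq E_*$ with no exceptional times. Weak convergence therefore improves to $E(t)\to E_*$ and to strong $H^1$ convergence, on $C_0$ in case I and locally on $C_\pm$ in case II. The traces converge uniformly, by equicontinuity. Moreover
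$$(\pt-\Delta_g)(u-u_\infty)=\Delta_gu_\infty\to0$$
uniformly on $C_0$, respectively locally uniformly on $C_\pm$. The local $L^2$ to $L^\infty$ estimate for linear parabolic equations, up to the boundary, now gives the claimed uniform convergence.

It remains to prove the rates. Inequality \eqref{KL} holds for almost all large $t$, so $e'\leq-ce^2$ and $e(t)\leq C/t$. Then \eqref{length} gives $L(t)\leq C(\log t)^{-\kappa}$. In case II the points $p^\pm(t)$ converge to the images of the punctures. If these are different, or in case I, Theorem \ref{thm2}(ii) gives $\cS\geq e^{1/(1+\kappa)}$ for almost all large $t$. Arguing as in \eqref{length}, we get $L(t)\leq Ce(t)^{\kappa/(1+\kappa)}\leq Ct^{-\kappa/(1+\kappa)}$. The constants are absorbed by reducing $\kappa$.\qed

\subsection{A solution that converges logarithmically}\label{sect:example}

In $\R^4=\C^2$ let $\alpha_+(\theta)=(e^{i\theta},0)$ and $\alpha_-(\theta)=(0,e^{i\theta})$. These curves satisfy \eqref{sep}. Keep $b=0$ and $\vartheta=0$, and solve the heat equation with the Dirichlet data $\alpha_\pm$, coupled to the equation for $\ell$. We start from the harmonic map, with $Y(0)$ large.

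The map keeps the form $(a_1e^{i\theta},a_2e^{i\theta})$, with real functions $a_1,a_2$ that are independent of $\theta$. So $u_\theta\cdot u_s=u_\theta\cdot\Delta u=0$. Hence \eqref{VI} holds with equality and $\cB_u=0$. By (M3), $\Rea(\Phi\,dz^2)$ is orthogonal to $L_Xg$ for $X\in\mathcal X_g$. We thus have a solution of the flow.

With $v=u-\hat u$, its energy is $2\pi\coth(2Y)+E(v)$, so $Y(t)\geq Y(0)$. We have $\norm{\Delta_gu}_{L^2}^2\geq cE(v)$ and $\norm{\pt g}_{L^2}^2\geq cY^{-3}\dot Y^2$. The energy identity and the equation for $\ell$ give
$$\frac d{dt}E(v)\leq-cE(v)+CY^3e^{-8Y},\qquad\abs{\dot Y}\leq CY^3\big(e^{-4Y}+E(v)^{1/2}\big).$$
For as long as $\abs{\dot Y}\leq c/20$, the first estimate gives $E(v)\leq Ce^{-7Y}$, and the second then gives $\abs{\dot Y}\leq Ce^{-3Y}$. Since $Y(0)$ is large, these bounds persist for all times. Thus $Y(t)\leq C\log t$ for large $t$.

The limit is not a cylinder, because $\coth(2Y)$ has no critical point. So $\ell_\infty=0$, and (M2) yields
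$$L(t)\geq c\sqrt{\ell(t)}\geq c(\log t)^{-1/2}.$$

\appendix
\section{Appendix}

\subsection{Properties of the metrics}\label{app:metric}

The bound $Y\geq Y_0$ gives an upper bound on $\ell$. Property (M1) then follows from the formula for $Y$ and from
$$\cos\frac{\ell s}{2\pi}=\sin\Big(\arctan(\eta\ell)+\frac{\ell(Y-\abs s)}{2\pi}\Big).$$

On $C_\pm$, the diffeomorphism $h_{b,\vartheta}$ of \cite[Section 4.1.1]{R} replaces the angle $\theta$ by $\theta+\lambda_1\cdot(f_{b^\pm}(\theta)-\theta)+\lambda_2\vartheta^\pm$. Here $e^{if_b(\theta)}=(e^{i\theta}+b)/(1+\bar be^{i\theta})$. The $\lambda_i$ are fixed cut-off functions of the first coordinate. They equal $1$ near $\partial C_0$ and vanish near the central circle, and $\lambda_2=1$ on the support of $\lambda_1$. On their supports, the metrics $G_\ell$ and the coordinate $Y-\abs s$ converge smoothly as $\ell\to0$ \cite[Appendix A.2]{R}.

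The fields in $\mathcal X_g$ thus restrict to the infinitesimal M\"obius maps of the boundary circles, and they depend on $\vartheta$ only through a rotation. Such a restriction is determined by its values at three points, which can be prescribed freely. So (M3) follows by compactness.

For (M2) we treat the two orthogonal parts of $\pt g$ separately. The horizontal part controls $\ell^{-1/2}\abs{\dot\ell}$ by \cite[Appendix A.2]{R}. The other part controls $\abs{\dot\vartheta}$ on the support of $\lambda_2'$. On the region where $\lambda_1=1$, its squared norm is at least a fixed multiple of
$$\int_{S^1}\frac{(\pt f_b')^2}{f_b'}\,d\theta=\frac{4\pi\abs{\dot b}^2}{(1-\abs b^2)^2},\qquad b=b^\pm.$$
This identity is immediate at $b=0$, and both sides are M\"obius invariant.

\subsection{Proof of Lemma \ref{lemma:weak}}\label{app:weak}

Place the boundary circle at $s=0$, and extend $\Psi$ across it by $\Psi(-\bar z)=\overline{\Psi(z)}$. For a test function $\zeta$ on the doubled annulus, the field $X(z)=\zeta(z)-\overline{\zeta(-\bar z)}$ is tangential, and
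$$\Rea\int\Psi\,\db\zeta=\Rea\int_A\Psi\,\db X.$$
Hence $\db\Psi$ is a measure of mass at most $CM$. After multiplication by a cut-off function supported in a coordinate disc, $\Psi$ is the Cauchy transform of a measure of mass at most $CM$.

For almost every $s_0$, this measure does not charge the line $\{s=s_0\}$, and its Cauchy integral converges absolutely almost everywhere on that line. We write the measure as a linear combination of eight positive measures, each carried by one side of the line. The transform of each is holomorphic on the other side. There its real part is a constant multiple of the Poisson integral of a measure on the line with the same mass. Kolmogorov's weak type $(1,1)$ inequality for conjugate functions gives
$$\abs{\{\theta:\abs{\Psi(s_0,\theta)}>\lambda\}}\leq CM/\lambda.$$
As $s_0\to0$ from within $A$, the functions $\Psi(s_0,\cdot)$ converge in measure to the trace of $\Psi$. The lemma follows.\qed

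\end{document}
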